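# Acceleration and Correspondence in Classical and Quantum Hamiltonian Ratchets: An Infinite-Time Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations by Gong and Brumer, and by Pelc, Gong and Brumer, suggest that the modified kicked Harper model accelerates without bound at nonresonant values of the Planck constant. We prove this for weak kinetic coupling $J$. For almost every $\hbar$, including $\hbar=1$, and all kick strengths outside a countable set, the current from the zero-momentum state grows linearly for all time. The rate is obtained explicitly to order $J^2$. We also bound the classical acceleration at infinite times, and show that the quantum acceleration obeys the same bound as $\hbar\to0$. This gives parameter families in which the ratio of classical to quantum acceleration provably tends to zero.

## I. Introduction

Directed transport without a biased force has been studied since Smoluchowski and Feynman [1]. In Hamiltonian systems a classical sum rule excludes it when the dynamics is fully chaotic [2]. Quantum systems can evade this rule at resonant values of $\hbar$ [3].

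Gong and Brumer [4] found numerically that a modified kicked Harper model accelerates at generic $\hbar$, and asked for a quantitative theory. Pelc, Gong and Brumer [5] traced the effect to a bias in the Heisenberg force, and noted that there is no proof that the acceleration continues beyond the computed times. Related work is described in [6]. We know of no such proof at irrational $\hbar/2\pi$.

The nearest rigorous results concern quasiperiodic Schrödinger operators. These include KAM constructions of eigenfunctions [7], localization for analytic potentials at every Diophantine frequency [8], and the deduction of ballistic spreading from localization of a dual operator [9]. We use ideas from all three. However, spreading does not imply a current. In an unbiased state the two directions cancel through first order in $J$, and the resonant states that a KAM argument normally discards outweigh what remains. Below we retain these states and compute the remainder.

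We consider the one-kick propagator
$$\hat U=e^{-iJ\cos\hat p/\hbar}\,e^{-iKV(\hat q)/\hbar},\qquad J,K>0,$$
where $V$ is real analytic with least period $2\pi$. The model of [4,5], in the scaling of [4], has
$$V(q)=\cos q+\sin 2q.\tag{1}$$
The initial state is a plane wave $|p_0\rangle$, normalized over one period. We set
$$\alpha=\hbar \bmod 2\pi,\qquad \varepsilon=J/2\hbar,\qquad \varphi=KV/\hbar,\qquad \lambda=e^{-i\varphi}.$$
Writing $\|x\|$ for the distance from a real number $x$ to $2\pi\mathbb Z$, we use two conditions.

- **(D)** There are $\gamma>0$ and $\tau\ge1$ with $\|m\alpha\|\ge\gamma|m|^{-\tau}$ for all $m\neq0$.
- **(G)** For each $m\ne0$ the real zeros of $\lambda(\theta+m\alpha)-\lambda(\theta)$ are simple, and no $\theta$ is a zero for two values of $m$.

The classical counterpart is
$$p_{n+1}=p_n+KF(q_n),\qquad q_{n+1}=q_n-J\sin p_{n+1},\qquad F=-V'.$$
Subscripts $Q$ and $C$ label quantum and classical averages. The letters $c,C$ denote positive constants independent of $\varepsilon,\theta,p_0$. Analytic perturbation theory is used as in [10].

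Section II derives the acceleration rate and shows that it is generically nonzero. Section III treats the classical suppression, the long-time quantum estimate used in Sec. II, and the classical limit. Section IV concludes.

## II. Asymmetry and the Acceleration Rate

Let $y(\theta)=\varphi(\theta+\alpha)-\varphi(\theta)$ and $x(\theta)=y(\theta-\alpha)$. Define
$$A=\frac1{2\pi}\,{\rm PV}\!\int_0^{2\pi}\cot\frac{x+y}2\Big(y'\cot\frac y2-x'\cot\frac x2\Big)d\theta,$$
$$B=\sum_{\theta:\ y(\theta)\in2\pi\mathbb Z}{\rm sgn}\,y'(\theta)\Big(\cot\frac{y(\theta-\alpha)}2+\cot\frac{y(\theta+\alpha)}2\Big).$$
Both are finite under (G).

**Theorem 1.** *Assume (D) and (G). There are $\varepsilon_0,C>0$, depending only on $\varphi$ and $\alpha$, such that for $\varepsilon<\varepsilon_0$ and every $p_0$,*
$$\limsup_{t\to\infty}\left|\frac{\langle p(t)\rangle_Q}{t}+\frac{J^2}{8\hbar}\big(A\cos2p_0+B\cos p_0\big)\right|\le C\hbar\varepsilon^3 .$$

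### A. The Time-Averaged Heisenberg Force

Each kick adds $-\hbar\varphi'(\hat q)$ to $\hat p$, so
$$\frac{\langle p(t)\rangle_Q-p_0}{t}=-\frac\hbar t\sum_{s=0}^{t-1}\langle p_0|\hat U^{-s}\varphi'\hat U^s|p_0\rangle.\tag{2}$$
Represent a state $e^{ip_0q/\hbar}f(q)$ by its periodic factor $f$. The sequence $e^{inp_0}f(\theta+n\alpha)$ then evolves under
$$U(\theta)=e^{-i\varepsilon\Delta}\,{\rm diag}\,\lambda(\theta+n\alpha),\qquad (\Delta u)_n=u_{n+1}+u_{n-1}.$$
The initial sequence is $o_n=e^{inp_0}$.

We regard $U(\theta)$ as a unitary operator on $\ell^2(\mathbb Z)$, and $\varphi'$ as ${\rm diag}\,\varphi'(\theta+n\alpha)$. The Bessel expansion gives $|U_{nn'}|\le\varepsilon^{|n-n'|}/|n-n'|!$. The translations $(T_mu)_n=u_{n-m}$ satisfy $U(\theta)T_m=T_mU(\theta+m\alpha)$.

For an interval $I$, let $U_I$ be the unitary operator obtained by restricting $\Delta$ to $I$. Consider a group of sites at distance at least $N$ from the ends of $I$, whose values of $\lambda$ are separated from the others in $I$. The corresponding Riesz projection $\Pi$ of $U_I$ is analytic in $(\theta,\varepsilon)$. Each order in $\varepsilon$ moves a vector by at most one site, so
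$$\|(U-U_I)\Pi\|\le C\varepsilon^N.\tag{3}$$

The following statement, proved in Sec. III B, controls infinite times.

**Proposition.** *Assume (D), and fix a sufficiently large $N$. Let $u(\theta)$ be a Borel family of unit vectors supported in $[-2N,2N]$, each an eigenvector of $U(\theta)$ up to an error $C\varepsilon^N$. For small $\varepsilon$ there is a set $\mathcal G$ of phases, with complement of measure at most $C\varepsilon^6$, on which $U(\theta)$ has a Borel family of unit eigenvectors $\psi(\theta)$ with simple eigenvalues and*
$$\sum_n\sup_{\theta\in\mathcal G}|\psi_n(\theta)-u_n(\theta)|\le C\varepsilon^6.\tag{4}$$

Call $\theta$ resonant if $\lambda(\theta+m\alpha)=\lambda(\theta)$ for some $0<|m|\le N$. By (G), the resonant phases form finitely many disjoint pairs $\{\theta_*,\theta_*+m\alpha\}$ with $m>0$. Surround them by complex discs of one small fixed radius, and choose $u$ as follows.

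- Outside the discs, $u(\theta)$ is the eigenvector of $U_{[-N,N]}(\theta)$ near site $0$.
- For real $\theta$ in the disc about $\theta_*$, let $u_\pm$ be the two eigenvectors of $U_{[-N,m+N]}(\theta)$ belonging to the sites $0,m$. Set $u(\theta)=u_+$ and $u(\theta+m\alpha)=T_{-m}u_-$.

By (3), the Proposition applies. Distinct vectors $T_mu(\theta+m\alpha)$ have overlap $O(\varepsilon)$. The eigenvectors $T_m\psi(\theta+m\alpha)$ therefore cannot be parallel. By simplicity, they have distinct eigenvalues and are orthonormal.

For $f\in L^2(\mathcal G,d\theta/2\pi)$, extended by zero, put
$$(Wf)(q)=\sum_ne^{-inp_0}f(q-n\alpha)\,\psi_n(q-n\alpha).$$
For any bounded periodic function $M(q)$, a change of variables gives
$$\langle Wf_1,MWf_2\rangle=\sum_me^{-imp_0}\!\int\overline{f_1(\theta+m\alpha)}f_2(\theta)\,\langle T_m\psi(\theta+m\alpha),M\psi(\theta)\rangle\frac{d\theta}{2\pi}.\tag{5}$$
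The sum converges absolutely by (4). Thus $W$ is an isometry, and it intertwines $\hat U$ with multiplication by the eigenvalue of $\psi$.

Decompose the initial state as $1=Wf+h$, where $f=W^*1=\langle\psi,o\rangle$. Let $\mathcal P(\theta)$ project onto the vectors $T_m\psi(\theta+m\alpha)$. Then
$$\|h\|^2=\sum_ne^{inp_0}\int(1-\mathcal P(\theta))_{0n}\frac{d\theta}{2\pi}.$$
Each diagonal entry of the projection $1-\mathcal P$ integrates to the measure of the complement of $\mathcal G$. This bounds the terms with $|n|\le4N$, and (4) bounds the rest. Hence $\|h\|\le C\varepsilon^3$, and dropping $h$ changes (2) by $O(\hbar\varepsilon^3)$ uniformly in time.

Now apply (5) with $M=\varphi'$. Time averaging removes the terms $m\neq0$, because their two eigenvalues differ. Replacing $\psi$ by $u$, we find that every limit point of (2) equals
$$-\frac{\hbar}{2\pi}\,\mathcal I+O(\hbar\varepsilon^3),\qquad \mathcal I=\int_0^{2\pi}\langle u,\varphi'u\rangle\,|\langle u,o\rangle|^2\,d\theta.\tag{6}$$

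### B. Two Contributions to the Force

Let $\Gamma$ be the real circle with the diameter of each disc replaced by its upper semicircle. On $\Gamma$, the eigenvalue $e^{-i\Omega}$ of $U_{[-N,N]}$ belonging to site $0$ and its projection $\Pi$ are analytic in $\varepsilon$. Put $\varrho=\langle o,\Pi o\rangle$. By the Hellmann–Feynman formula, the integrand of $\mathcal I$ outside the discs is $\Omega'\varrho$.

*The contour contribution.* Let $\kappa_n=\cot\frac12[\varphi(\theta+n\alpha)-\varphi(\theta)]$, and scale the eigenvector so that $u_0=1$. Expanding ${\rm diag}(\lambda)u=e^{-i\Omega}e^{i\varepsilon\Delta}u$ gives $\Omega=\varphi+O(\varepsilon^2)$ and, up to $O(\varepsilon^3)$,
$$u_{\pm1}=-\tfrac\varepsilon2(\kappa_{\pm1}+i),\qquad u_{\pm2}=\tfrac{\varepsilon^2}4\kappa_{\pm1}(\kappa_{\pm2}+i).$$
Consequently, on the real axis and by continuation on $\Gamma$,
$$\varrho=1-\varepsilon\cos p_0\,(\kappa_1+\kappa_{-1})+\tfrac{\varepsilon^2}2\cos2p_0\,(1+\kappa_1\kappa_2+\kappa_{-1}\kappa_{-2}+\kappa_1\kappa_{-1})+O(\varepsilon^3).\tag{7}$$

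We have $\int_\Gamma\Omega'=0$ and $\Omega'\varrho=\Omega'+\varphi'(\varrho-1)+O(\varepsilon^3)$. The coefficients in (7) can be integrated along a line just above the real axis, where shifts by $\alpha$ are allowed. The first-order term becomes $\varepsilon\cos p_0\int y'\cot(y/2)$, whose real part is zero.

At second order, shift the $\kappa_1\kappa_2$ term by $-\alpha$ and the $\kappa_{-1}\kappa_{-2}$ term by $\alpha$. The identity
$$\cot\tfrac{x+y}2\,\big(\cot\tfrac x2+\cot\tfrac y2\big)=\cot\tfrac x2\cot\tfrac y2-1$$
then leaves the integrand of $A$. Therefore
$${\rm Re}\int_\Gamma\Omega'\varrho\,d\theta=\pi\varepsilon^2A\cos2p_0+O(\varepsilon^3).\tag{8}$$

*The resonant contribution.* For a resonant pair, write the two quasienergies as $\bar\Omega\pm\sqrt R$, and let $\varrho_\pm=|\langle u_\pm,o\rangle|^2$. The two diameters together contribute the integral of
$$\bar\Omega'(\varrho_++\varrho_-)+\frac{R'}{2R}\,\mathcal N,\qquad \mathcal N=\sqrt R\,(\varrho_+-\varrho_-).\tag{9}$$
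The functions $\bar\Omega$, $R$, $\varrho_++\varrho_-$ and $\mathcal N$ are analytic in $(\theta,\varepsilon)$ throughout the disc. Indeed, they are traces formed from the rank-two Riesz projection and the logarithm of the propagator on its range. Since $|o_0|=|o_m|$, we have $\mathcal N=\varepsilon\mathcal N_1+O(\varepsilon^2)$.

On the semicircle, (9) equals the sum of $\Omega'\varrho$ at $\theta$ and at $\theta+m\alpha$, up to $O(\varepsilon^3)$. So these diameters are accounted for by (8), apart from a residue.

At $\varepsilon=0$, $R$ has a double zero at $\theta_*$ by (G). It is nonnegative on the real axis, so this zero splits into $\theta_1\pm i\beta$. The real part of the residue contribution is
$$-\pi\,{\rm Im}\,\mathcal N(\theta_1+i\beta)=-\pi\beta\,\mathcal N'(\theta_1)+O(\varepsilon\beta^3).\tag{10}$$
If $\beta=0$, then $\mathcal N(\theta_1)=0$ and there is no pole, so (10) remains valid.

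Conjugation by $(-1)^n$ shows that $R$ is even in $\varepsilon$. For $m\ge2$ there is no first-order splitting, so $R(\theta_*)=O(\varepsilon^4)$. Then $\beta=O(\varepsilon^2)$, and (10) is $O(\varepsilon^3)$.

For $m=1$ we have $R(\theta_*)=\varepsilon^2+O(\varepsilon^4)$. Hence $\beta=2\varepsilon/|y'(\theta_*)|+O(\varepsilon^2)$ and $\theta_1=\theta_*+O(\varepsilon^2)$. Applying (7) at the two sites gives
$$\mathcal N_1=-\frac{y-y(\theta_*)}2\cos p_0\Big[\cot\frac{y(\theta-\alpha)}2+\cot\frac{y(\theta+\alpha)}2-2\cot\frac y2\Big].$$
The last term is even in $y-y(\theta_*)$ and does not affect $\mathcal N_1'(\theta_*)$. Summing (10) over the resonances therefore gives $\pi\varepsilon^2B\cos p_0+O(\varepsilon^3)$. Together with (6) and (8), this proves Theorem 1. ∎

### C. The Bichromatic Ratchet

**Theorem 2.** *Let $V$ be given by (1). Suppose that (D) holds and $e^{i\hbar}$ is transcendental. For all $K>0$ outside a countable set, (G) holds, $B=0$ and $A\ne0$. For each such $K$ and all sufficiently small $J>0$, the current from $p_0=0$ eventually has the sign of $-A$, and*
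$$\liminf_{t\to\infty}\frac{|\langle p(t)\rangle_Q|}{t}\ge\frac{|A|J^2}{16\hbar}>0.$$

The hypotheses hold for almost every $\hbar$. They hold for $\hbar=1$, because $\pi$ is not a Liouville number [11] and $e^i$ is transcendental by Lindemann's theorem.

*Proof.* By Theorem 1, only the assertions about (G), $B$ and $A$ are needed. These are unchanged by $\alpha\to-\alpha$, so take $0<\alpha<\pi$. Put $k=K/\hbar$, $\omega=\theta-\pi/2$ and $g_m=\cos(m\alpha/2)$. Then
$$\varphi(\theta+m\alpha)-\varphi(\theta)=-kD_m,\qquad D_m=2\sin\tfrac{m\alpha}2\,(\cos v+2g_m\cos2v),$$
where $v=\omega+m\alpha/2$. The critical values of $D_m$, including those at complex points, are
$$2\sin\tfrac{m\alpha}2\times\Big\{2g_m+1,\quad 2g_m-1,\quad -2g_m-\tfrac1{16g_m}\Big\}.\tag{11}$$
None is zero, by transcendence.

*Condition (G).* By (11), an equation $kD_m=2\pi n$ has a multiple root for only countably many $k$. Suppose next that $kD_m=2\pi n$ and $kD_{m'}=2\pi n'$ share a root, with $m\neq m'$.

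If $(n,n')\ne(0,0)$, then $n'D_m-nD_{m'}$ is a nonzero trigonometric polynomial in $\omega$, by transcendence. Its finitely many roots determine $k$.

If $n=n'=0$, the resultant of $D_m$ and $D_{m'}$ vanishes. This resultant is a Laurent polynomial in $e^{i\alpha}$ with algebraic coefficients. As $\alpha\to0$, suitable linear combinations of $D_m,D_{m'}$ tend to $V',V''$. These have no common complex root, since $V'$ has four simple real zeros. So the Laurent polynomial is nonzero, and it cannot vanish at a transcendental point.

*Symmetry.* The function $y=-kD_1$ is even in $v$. Reflection reverses $y'$ and exchanges $y(\theta\pm\alpha)$, so $B=0$. Similarly, $\omega\to-\omega$ exchanges $x$ and $y$. Thus $A=\pi^{-1}{\rm PV}\int\Phi\,d\omega$, where $\Phi=y'\cot\frac y2\cot\frac{x+y}2$. For small $\nu>0$ this reads
$$A=\frac1{2\pi}\Big(\int_{{\rm Im}\,\omega=\nu}+\int_{{\rm Im}\,\omega=-\nu}\Big)\Phi\,d\omega+i\!\!\sum_{0<{\rm Im}\,\omega<\nu}\!\!{\rm Res}\,\Phi-i\!\!\sum_{-\nu<{\rm Im}\,\omega<0}\!\!{\rm Res}\,\Phi.\tag{12}$$

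*Nonvanishing.* Call $k>0$ a threshold if an equation $kD_j=2\pi n$, with $j\in\{1,2\}$, has a multiple root. Thresholds are discrete. Between them real poles stay real, so (12) is analytic in $k$. It suffices to show that it vanishes identically on no such interval.

Suppose it does. Continue it to the right, passing above each threshold in the complex $k$ plane. By (12), each crossing changes the difference between the continued function and $A$ by finitely many terms $\pm i\,{\rm Res}\,\Phi$. These are taken at roots of equations that have a real multiple root at that threshold. Each term continues meromorphically wherever its root is simple. It is not identically infinite, because $D_1$ and $D_2$ are linearly independent.

The maximum of $|D_1|$ is $M=2\sin(\alpha/2)(1+2g_1)$, attained only at $v=0$. Choose $k_0=2\pi n_0/M$ to the right of our interval. The other five critical values of $D_1,D_2$, divided by $M$, are nonconstant rational functions of $g_1$ over $\mathbb Q$, and so are irrational. Hence only $kD_1=2\pi n_0$ has a multiple root at $k_0$. This equation has no real root for $k<k_0$, so it contributed no earlier term. It follows that $A$, to the left of $k_0$, agrees with a function meromorphic near $k_0$.

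On the other hand, the colliding roots are $v=\pm i\zeta$ with $\zeta\sim c\sqrt{k_0-k}$. By (12), $A$ is an analytic function plus
$$2i\,[Z(i\zeta)-Z(-i\zeta)],\qquad Z(v)=\cot\tfrac{x+y}2 .$$
At $k_0$ the value $Z(0)$ is finite, because $(\cos\alpha+2g_1\cos2\alpha)/(1+2g_1)$ is irrational. Also $Z'(0)\ne0$, because $y'=0$ there and $x'$ is a nonzero multiple of $\sin\alpha\,(1+8g_1\cos\alpha)$. Thus $A$ has a square-root branch point at $k_0$, a contradiction. ∎

As an example, let $0<\alpha<\pi/3$, so that $D_1$ and $D_2$ have only real zeros. For small $k$,
$$\Phi=\frac{4y'}{y(x+y)}-\frac13\Big(y'+\frac{yy'}{x+y}+\frac{xy'}y\Big)+O(k^3).$$
Each principal value is $2\pi$ times the real part of the constant term in the expansion as ${\rm Im}\,\omega\to+\infty$. Only the last two fractions contribute, with real parts $k(1-g_2)/(8g_2^2)$ and $-k(1-g_2)(2g_2-1)/2$. Hence
$$A=\frac{(1-\cos\alpha)(8\cos^3\alpha-4\cos^2\alpha-1)}{12\cos^2\alpha}\,k+O(k^3).$$
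For $\hbar=1$, $p_0=0$ and small $K$, the leading acceleration is about $0.0149\,KJ^2$.

## III. Long-Time Evolution of Classical and Quantum Ratchets

Sections III A and III C concern the potential (1). To compare the two mechanics, we take an ensemble uniform in $q$, with a square-integrable momentum density $w$ on $[-\pi,\pi]$. Quantum mechanically this is a mixture of plane waves.

### A. Chaos and the Averaged Force

**Theorem 3.** *With $\Lambda=\min(J,K)$ and an absolute constant $C$,*
$$\limsup_{t\to\infty}\frac{|\langle p(t)\rangle_C|}t\le CK\|w\|_2\,\Lambda^{-1/8}.\tag{13}$$

*Proof.* We may assume that $\Lambda$ is large. We use the method of expanding curves, applied to finite-time mixing of the standard map in [12].

The variables $q_0,p_1,q_1,\dots$ obey $z_{l+1}=z_{l-1}+\mu f(z_l)$ modulo $2\pi$. Here $\mu\ge\Lambda$, and $f$ is alternately $F$ and $-\sin$. In both cases $f'$ has only simple zeros. Call a distribution standard if $z_l$ is uniform on $[0,2\pi)$ and $z_{l-1}=h(z_l)$ with $|h'|,|h''|\le1$.

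One step sends $z_l$ to $\Psi(z_l)$, where $\Psi=h+\mu f$. Let $\ell$ be the distance to the zeros of $f'$, and discard the set $\ell<C\mu^{-1/2}$. Elsewhere $|\Psi'|\ge c\mu\ell$ and $|\Psi''|\le C\mu$. Cut what remains into pieces mapped onto full periods, discarding boundedly many end pieces. The discarded mass is $O(\mu^{-1/2})$.

The inverse of $\Psi$ on each piece has first and second derivatives $O(\mu^{-1/2})$. Making each image density uniform costs, in total variation, at most
$$C\int_{\ell\ge C\mu^{-1/2}}|\Psi''|\,(\Psi')^{-2}\le C\mu^{-1/2}.$$
So a standard distribution is sent to a mixture of standard ones, up to an error $C\Lambda^{-1/2}$.

The invariant uniform measure on the torus is standard after conditioning on $q_0$. Since $F$ has zero mean, the correlation of $F(q_0)$ and $F(q_n)$ is at most $Cn\Lambda^{-1/2}$. The average $F_T=T^{-1}\sum_{n<T}F(q_n)$ therefore satisfies
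$$\|F_T\|_2^2\le C\big(T^{-1}+T\Lambda^{-1/2}\big)\le C\Lambda^{-1/4}\quad\text{for } T=\lceil\Lambda^{1/4}\rceil.\tag{14}$$
Splitting a long time interval into blocks of length $T$, and using invariance, gives $\limsup_t\|F_t\|_2\le\|F_T\|_2$. The Cauchy–Schwarz inequality now yields (13). ∎

### B. Quantum Long-Time Dynamics

We now prove the Proposition. The proof eliminates resonant energies scale by scale, as in [7]. Weierstrass preparation and resultants are used for a similar purpose by Cao, Shi and Zhang [8].

**1. Charts.** Let $r$ bound the number of real zeros of $\lambda-z$, counted with multiplicity, for all $|z|=1$. Set $b=2\tau+6$ and $a=b+4$.

A *chart* of size $\delta$ and centre $E$ has accuracy $\eta=\delta^{3a}$ and an integer range $L\le1/\delta$ with $\varepsilon^L\le\eta$. It consists of at most $r$ disjoint arcs $X_i$ with union $X$, a $C^1$ function $\Omega:X\to[E-1,E+1]$, and unit vectors $\chi(\theta)$, $\theta\in X$, supported in $[-L,L]$. We require:

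- **(a)** $\|(U(\theta)-e^{-i\Omega})\chi\|\le\eta$ and $|\Omega'-\langle\chi,\varphi'\chi\rangle|\le\eta$.
- **(b)** $X\cap(X+m\alpha)=\emptyset$ for $0<|m|\le10L$.
- **(c)** $\Omega(X_i)\supset[E-\delta,E+\delta]$ and $|\Omega'|\ge\delta$. Values of $\Omega'$ on different arcs differ by at least $\delta$.
- **(d)** For every $\theta$, we have $\|(U(\theta)-e^{-iE})f\|\ge\delta\|f\|$ whenever $f$ is orthogonal to all $\chi_m=T_m\chi(\theta+m\alpha)$ with $\theta+m\alpha\in X$.

The chart *carries* $\theta$ if $\theta\in X$ and $|\Omega(\theta)-E|\le\delta/4$.

Let $P$ project onto the $\chi_m$, and let $Z$ multiply $\chi_m$ by $e^{-i\Omega(\theta+m\alpha)}$. The parts of the residuals in (a) lying in $m+[-2L,2L]$ have disjoint supports. The remaining parts involve only matrix elements with $|n-n'|>L$. Hence $\|(U-Z)P\|\le C\eta$, and unitarity gives the same bound for $P(U-Z)$. Taking the unitary polar factor of the complementary block, we obtain
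$$\|U-Z\oplus U^\perp\|\le C\eta,\qquad {\rm dist}\big(e^{-iE},{\rm spec}\,U^\perp\big)\ge\delta-C\eta.\tag{15}$$

**2. Refinement.** Let $\delta$ be small. The constants in this step are independent of the chart. Put $\delta_1=\delta^a$ and $L_1=\lceil\delta^{-2}\rceil$. For $|E_1-E|\le\delta/2$, let $\xi_i\in X_i$ solve $\Omega(\xi_i)=E_1$. Call $E_1$ *admissible* if
$$\|\xi_i-\xi_j+m\alpha\|\ge\delta^b\quad\text{for all } i,j \text{ and } 0<|m|\le10L_1.\tag{16}$$
We construct a chart of size $\delta_1$, range $L_1$ and centre $E_1$ on the arcs $|\theta-\xi_i|\le\delta^{b+2}$. Property (b) follows from (16).

Fix $i$ and form the vectors $\chi_m$ at the phase $\xi_i$. Let $P_{\rm far}$ project onto those with $|m|>10L_1$, and $P_0$ onto $\chi_0$. Keep these projections fixed as $\theta$ varies, and define
$$\tilde U(\theta)=U(\theta)(1-2P_{\rm far}).$$
The reflection moves the far eigenvalues in (15) to the opposite side of the unit circle. By (16) and (c), the other sites $m\ne0$ are detuned from $E_1$ by at least $\delta^{b+1}$. Thus, on the new arc, $\tilde U(\theta)$ has a simple eigenvalue $e^{-i\Omega_1}$, analytic in $\theta$ and isolated by $c\delta^{b+1}$. Since $P_{\rm far}\chi(\theta)=0$, property (a) shows that its unit eigenvector $\tilde\chi$, with a suitable phase, obeys
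$$|\Omega_1-\Omega|\le C\eta,\qquad\|\tilde\chi-\chi\|\le C\eta\,\delta^{-b-1}=C\delta^3\delta_1^2.\tag{17}$$

We obtain decay of $\tilde\chi$ by a Combes–Thomas argument [13]. Let $\sigma(n)$ be $\mu$ times the number of sites between $0$ and $n$ that lie outside the intervals $m+[-2L,2L]$ surrounding the $\chi_m$. Take $\mu=c\delta$ with $c$ small, and truncate $\sigma$ at an arbitrary finite height. Then $e^\sigma$ commutes with $P_0$ and $P_{\rm far}$.

The operator $e^\sigma Ue^{-\sigma}-U$ has norm at most $C\mu$. At $\theta=\xi_i$, its product with $P$ on either side has norm at most $C\eta$, because $\sigma$ is constant on those intervals. So in (15) the conjugation changes only the block $U^\perp$ appreciably, and that block has a gap of order $\delta$. It follows that throughout the new arc
$$\Big\|\Big(e^\sigma U(1-2P_{\rm far}-2P_0)e^{-\sigma}-e^{-i\Omega_1}\Big)^{-1}\Big\|\le C\delta^{-b-1}.$$
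The eigenvalue equation reads
$$\big(U(1-2P_{\rm far}-2P_0)-e^{-i\Omega_1}\big)\tilde\chi=-2UP_0\tilde\chi.$$
Hence $\|e^\sigma\tilde\chi\|\le C\delta^{-b-1}$, and the truncation of $\sigma$ can be removed. By (b), $\sigma(n)\ge\mu|n|/4$ for $|n|\ge L_1$. The part of $\tilde\chi$ outside $[-L_1,L_1]$ therefore has norm at most $C\delta^{-b-1}e^{-c/\delta}$, which is smaller than any fixed power of $\delta$.

The new chart vector is the normalized restriction of $\tilde\chi$ to $[-L_1,L_1]$. This tail bound and the Hellmann–Feynman formula for $\tilde U$ give (a). With (17) they also give $|\Omega_1'-\Omega'|\le C\delta_1^2$, and hence (c).

For (d), note that old vectors with phases outside the new arcs are detuned by at least $\delta^{b+3}$. Those with phases inside are within $\delta_1^2$ of the new vectors, and these differences have disjoint supports. Equation (15) then gives the lower bound $c\delta^{b+3}\ge\delta_1$.

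**3. Iteration.** Refine at every admissible point of the grid $(\delta_1/4)\mathbb Z$. A carried phase remains carried if the grid point nearest to $\Omega(\theta)$ is admissible.

By (D), condition (16) holds automatically for $i=j$. For $i\ne j$, (c) gives
$$c\delta\le\Big|\frac{d(\xi_i-\xi_j)}{dE_1}\Big|\le\frac2\delta.$$
The energies whose nearest grid point is inadmissible thus have measure at most $CL_1\delta^{b-1}$. The corresponding phases have measure at most $C\delta^{b-4}$.

Start with $O(1/\delta_0)$ charts of size $\delta_0$, and let $\delta_{n+1}=\delta_n^a$. There are at most $C5^n/\delta_n$ charts in generation $n$. The total measure lost is at most $\sum_nC5^n\delta_n^{b-5}\le\delta_0$.

For every other carried phase, the chart vectors converge by (17) to an exact eigenvector $\psi$. The construction is Borel. The componentwise suprema of the total correction sum to at most $\sum_{n\ge1}(2L_n+1)\delta_n^2\le C\delta_0$.

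The eigenvalue is simple. To see this, let $f\perp\psi$ have the same eigenvalue. By (15), $\|(1-P)f\|\to0$ along the generations. On $[-L_n,L_n]$, the vector $Pf$ equals $\langle\chi,f\rangle\chi$, which also tends to zero. Hence $f=0$.

**4. The first charts.** Fix an energy $E_*$. Sort the real zeros of $\lambda-e^{-iE_*}$ into classes modulo $\alpha\mathbb Z$, written $\{\vartheta+n\alpha:n\in S_\vartheta\}$. Choose $L\ge2N$ with every $S_\vartheta\subset[-L+N,L-N]$. Around each $\vartheta$ take a small zone, so that the translates of the zones by $m\alpha$, $|m|\le10L$, are disjoint.

For $E$ near $E_*$ and small $\varepsilon$, Weierstrass preparation in each zone gives
$$\det\big(U_{[-L,L]}(\theta)-e^{-iE}\big)=(\text{nonvanishing factor})\times\mathcal F_\vartheta(\theta;E,\varepsilon).$$
The monic polynomials $\mathcal F_\vartheta$ have total degree at most $r$. By unitarity, their nonreal roots come in conjugate pairs. List all roots as $\xi_i$, write $\dot\xi_i=\partial_E\xi_i$, and define
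$$\mathcal D=\prod_i\partial_\theta\mathcal F(\xi_i),\qquad Q=\mathcal D\prod_{i\ne j}\big(\mathcal D\dot\xi_i-\mathcal D\dot\xi_j\big),$$
where each root is inserted into its own polynomial. Each $\mathcal D\dot\xi_i$ is polynomial in the roots, with analytic coefficients. Since $Q$ is symmetric within each class, it is analytic in $(E,\varepsilon)$.

The order of vanishing of $Q(\cdot,0)$ at $E_*$ is at most some $d\ge1$ *independent of $E_*$ and $N$*. Indeed, at $\varepsilon=0$ the roots are translates of the branches of $\lambda(\xi)=e^{-iE}$, and do not depend on $N$. Two branches with identical derivatives would differ by a real constant. That constant would be a period of $\lambda$, hence of $\varphi$, contrary to the least period $2\pi$. So the order is always finite. By compactness, for all but finitely many $E_*$ modulo $2\pi$, the zeros are simple and the $\dot\xi_i$ are distinct. At those energies each $\xi_i-\xi_j$ vanishes at most to first order, which bounds the order of $Q$ in terms of $r$.

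Cover the energy circle by finitely many such neighbourhoods. Set
$$s=\varepsilon^{6dr},\qquad\delta_0=s^{5r+2},\qquad\eta_0=\delta_0^{3a},$$
and require $N>18a\,dr(5r+2)$, so that $\varepsilon^N\ll\eta_0$. We claim that every $E$ with $|Q(E,\varepsilon)|\ge s$ is the centre of a chart of size $\delta_0$.

At such an energy, the quantities $|\partial_\theta\mathcal F(\xi_i)|$ and $|\dot\xi_i-\dot\xi_j|$ are at least $cs$, as are the distances between roots in one class. Nonreal roots therefore have imaginary parts of size at least $cs$.

At a real root, the $\theta$ derivative of the determinant has modulus $|\Omega'|$ times the product of the distances to the other eigenvalues. All these factors are bounded above. So the eigenvalue is isolated by $cs$, and $|\Omega'|\ge cs$. Since $\Omega'(\xi_i)=1/\dot\xi_i$, the slopes at different real roots differ by at least $cs^3$.

Take arcs of radius $s^5$ about the real roots, with the eigenvectors of $U_{[-L,L]}$. The slopes vary by $O(s^4)$ on each arc, which gives (c). Property (a) follows from (3), and (b) from the choice of zones.

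For (d), cut $\Delta$ at the ends of the boxes $m+[-L,L]$ for which $\theta+m\alpha$ lies in a zone. This changes $U$ by $O(\varepsilon)$. Consider the Riesz subspaces belonging to the sites $m+S_\vartheta$. On their orthogonal complement, $U-e^{-iE}$ is bounded below by a constant, provided the energy neighbourhood is small. By (3) and the argument for (15), they decouple from that complement up to $C\varepsilon^N$. Their eigenvalues other than the chart eigenvalues are at least $cs^{5r}\gg\delta_0$ from $e^{-iE}$. On the arcs this follows from isolation, and off the arcs from $|\mathcal F_\vartheta|\ge s^{5r}$. This proves the claim.

**5. Matching the given vectors.** Suppose that an analytic function has zeros of order at most $j$ on a compact interval. By Weierstrass preparation, for all small analytic perturbations of it, the set where the modulus is below $\mu$ is covered by $O(1)$ intervals of length $O(\mu^{1/j})$.

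Thus the energies with $|Q|<s$, enlarged by $\delta_0$, lie in $O(1)$ intervals of length $O(\varepsilon^{6r})$. If the approximate quasienergy of $u(\theta)$ lies in such an interval, centred at $E$, then
$$\big|\det(U_{[-3N,3N]}(\theta)-e^{-iE})\big|\le C\varepsilon^{6r}.$$
At $\varepsilon=0$ this determinant has zeros in $\theta$ of order at most $r$. Applying the same covering estimate, uniformly in $E$ by compactness, shows that these phases have measure $O(\varepsilon^6)$.

For any other $\theta$, use the chart centred at the point of $(\delta_0/4)\mathbb Z$ nearest to that quasienergy. By (15), $\|(1-P)u\|\le C\eta_0/\delta_0$. By (b), only one $\chi_m$ meets the support of $u$, and it has $|m|\le2L$. So $u$ is within $C\eta_0/\delta_0$ of $\chi_m$ up to a phase factor, and $\theta+m\alpha$ is carried.

Step 3 supplies the exact eigenvector, except on boundedly many translates of a set of measure at most $\delta_0$. Since $\delta_0\le\varepsilon^6$, it also gives (4). This proves the Proposition. ∎

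### C. Quantum–Classical Correspondence

**Theorem 4.** *At fixed $J,K$,*
$$\limsup_{\hbar\to0}\ \limsup_{t\to\infty}\frac{|\langle p(t)\rangle_Q|}t\le CK\|w\|_2\,\Lambda^{-1/8}.$$

*Proof.* The monomials $e^{im\hat q}e^{in\hat p}$ are orthonormal for the trace inner product
$$(X,Y)=\frac1{2\pi}\int_{-\pi}^\pi\langle p_0|X^*Y|p_0\rangle\,dp_0.$$
Conjugation by either factor of $\hat U$ is thus a unitary operator on $\ell^2(\mathbb Z^2)$. The kick multiplies a monomial on the left by $e^{-iK[V(\hat q+n\hbar)-V(\hat q)]/\hbar}$. The kinetic factor multiplies it on the right by $e^{iJ[\cos(\hat p+m\hbar)-\cos\hat p]/\hbar}$.

As $\hbar\to0$, these operators converge strongly to composition with the classical shears. For fixed $T$, the norm of the averaged Heisenberg force therefore tends to $\|F_T\|_2$. The block argument following (14) holds for every $\hbar$, and the Cauchy–Schwarz inequality completes the proof. ∎

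The behaviour is different when $\hbar$ grows with the kick strengths. Fix $\alpha$ and $k=K/\hbar$ as in Theorem 2, a density $w$ with $\int w(p)\cos2p\,dp\ne0$, and a sufficiently small $\varepsilon$. Consider the family
$$\hbar=\alpha+2\pi n,\qquad K=k\hbar,\qquad J=2\varepsilon\hbar.$$
Then $\varphi$, $\alpha$ and $\varepsilon$ do not depend on $n$. Integrating Theorem 1 against $w$, and applying Theorem 3 to the same ensemble, gives
$$\liminf_{t\to\infty}\frac{|\langle p(t)\rangle_Q|}{Kt}\ge c>0,\qquad\limsup_{t\to\infty}\frac{|\langle p(t)\rangle_C|}{Kt}\le Cn^{-1/8},$$
with $c$ and $C$ independent of $n$.

## IV. Conclusion

For almost every $\hbar$, all but countably many $K$, and small $J$, the modified kicked Harper model accelerates forever from the zero-momentum state. The leading rate from $|p_0\rangle$ is $-(J^2/8\hbar)A\cos2p_0$, so its direction can be reversed through the initial momentum. Strong classical stretching suppresses the effect at infinite times, and the quantum system inherits this suppression as $\hbar\to0$.

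The results have three limitations. The quantum lower bound requires small $J/\hbar$, and does not reach the values $K=2J=4$, $\hbar=1$ computed in [5]. We confine all limit points of $\langle p(t)\rangle_Q/t$ to a narrow interval, but do not prove that there is only one. Finally, the classical bound concerns ensembles of finite momentum width, and does not assert ergodicity or an exactly vanishing acceleration.
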